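\documentclass[11pt]{article}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\m}{\mathrm{d}}
\newcommand{\f}{\boldsymbol}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}^s}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{An elementary proof of well-posedness for the regularised inertial Dean--Kawasaki model in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
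\maketitle

\begin{abstract}
A short and self-contained proof is given of the theorem of Cornalba, Shardlow and Zimmer that the regularised inertial Dean--Kawasaki model on $\T^d$ is well posed with high probability, for $N$ particles of width $\ep=N^{-1/\theta}$ with $\theta>2d$. The argument is the same in every dimension. It applies to all Sobolev indices $d/2<s<(\theta-d)/2$ and does not require the square root in the noise to be smoothed. The main tools are a binomial expansion of the square root about a trigonometric polynomial, a computation of the trace of the noise from the covariance kernel at the origin, and a single contraction estimate.
\end{abstract}

\section{Introduction}

The Dean--Kawasaki equation~\cite{Dean,Kawasaki} is a stochastic PDE for the density of a large but finite system of diffusing particles. Its noise is proportional to the square root of the density, and is so singular that the only solutions are the empirical measures of the particles themselves~\cite{KLvR}. Function-valued solutions therefore call for some regularisation.

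The Regularised Inertial Dean--Kawasaki (RIDK) model of Cornalba, Shardlow and Zimmer achieves this by giving each of the $N$ particles a width $\ep$, and by following the momentum density along with the particle density. It was derived and analysed in one dimension in~\cite{CSZ19,CSZ20}, under the scaling $N\ep^\theta=1$ with $\theta>7$. In~\cite{CSZ21}, the same authors proved that RIDK is well posed with high probability in any dimension $d$ when $\theta>2d$. In this paper, we give a much shorter proof of that theorem, using only Fourier series and the basic properties of the It\^o integral.

\subsection{Setting and main result}

Let $\T^d\coloneqq\mathbb{R}^d/(2\pi\mathbb{Z})^d$, let $\gamma,\sigma>0$, and set $c\coloneqq\sigma/\sqrt{2\gamma}$. The RIDK equations for the particle density $\rho$ and the momentum density $\f{j}$ read
\begin{equation}\label{eq:ridk}
\left\{\begin{aligned}
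\partial_t\rho&=-\nabla\cdot\f{j},\\
\partial_t\f{j}&=-\gamma\,\f{j}-c^2\,\nabla\rho-\rho\,(\nabla U\ast\rho)+\sigma N^{-1/2}\sqrt{\rho}\;P^{1/2}_{\sqrt2\ep}\,\f{\xi}.
\end{aligned}\right.
\end{equation}
Here $U$ is an interaction potential, $\f{\xi}$ is a vector of $d$ independent space-time white noises, and $P_\ep$ is convolution with the von Mises kernel
\begin{equation}\label{eq:kernel}
w_\ep(\f{x})\coloneqq Z_\ep^{-d}\exp\Big\{-\frac{2}{\ep^2}\sum_{\ell=1}^d\sin^2(x_\ell/2)\Big\},
\end{equation}
with $Z_\ep$ chosen so that $w_\ep$ has integral one.

As in~\cite{CSZ21}, we allow the square root to be replaced by a function $h_\delta$ that differs from it at low densities. For $X=(\rho,\f{j})$, the resulting equation is
\begin{equation}\label{eq:abs}
\m X=AX\,\m t+\alpha_U(\rho)\,\m t+\sigma N^{-1/2}\,h_\delta(\rho)\,\m W_\ep,\qquad X(0)=X_0,
\end{equation}
where
\[
AX\coloneqq(-\nabla\cdot\f{j},\,-\gamma\,\f{j}-c^2\,\nabla\rho),\qquad
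\alpha_U(\rho)\coloneqq(0,\,-\rho\,(\nabla U\ast\rho)),
\]
and $W_\ep$ is the Wiener process with formal time derivative $(0,P^{1/2}_{\sqrt2\ep}\,\f{\xi})$. We regard~\eqref{eq:ridk} as the case $h_\delta(z)=\sqrt{|z|}$. The state space is $\W\coloneqq H^s(\T^d)\times[H^s(\T^d)]^d$, and the notion of solution is recalled in Section~\ref{s:mild}. The parameters $N\in\mathbb{N}$ and $\ep\in(0,1]$ are always linked by
\begin{equation}\label{eq:scaling}
N\ep^\theta=1,\qquad\theta>2d.
\end{equation}

\begin{theorem}[Well-posedness of RIDK on $\T^d$]\label{thm:main}
Let $d\in\mathbb{N}$, $\delta>0$ and $U\in C^1(\T^d)$, and let $h_\delta\in C^0(\mathbb{R})$ satisfy $h_\delta(z)=\sqrt z$ for $z\geq\delta$. Let $\theta>2d$ and $s=d/2+\eta$, where $0<\eta<(\theta-2d)/2$. Let $X_0=(\rho_0,\f{j}_0)\in\W$ be deterministic, with $\min\rho_0>\delta$.

There is $T>0$ with the following property. For every $\nu\in(0,1)$ and all sufficiently large $N$, there are a continuous adapted $\W$-valued process $X=(\rho,\f{j})$ on $[0,T]$, a stopping time $\tau\in(0,T]$, and an event $F_\nu$ with $\mathbb{P}(F_\nu)\geq1-\nu$, such that:
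\begin{enumerate}
\item\label{it:exist} $(X,\tau)$ is a local mild solution of both~\eqref{eq:abs} and~\eqref{eq:ridk}, and $\rho\geq\delta$ on $\T^d\times[0,\tau]$.
\item\label{it:prob} $\tau=T$ on $F_\nu$. Thus, on $F_\nu$, the process $X$ solves both equations in the mild sense and satisfies $\rho\geq\delta$ throughout $[0,T]$.
\item\label{it:unique} Every local mild solution $(Y,\zeta)$ of~\eqref{eq:abs} or~\eqref{eq:ridk} agrees with $X$ on $[0,\tau\wedge\zeta]$, almost surely. In particular, the solution on $F_\nu$ is unique (see Remark~\ref{rem:unique}).
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem 1.1]{CSZ21}, where it is further assumed that $h_\delta\in C^{\lceil d/2\rceil+2}$, that $\eta$ is below a small dimensional constant, and that $\theta$ obeys an upper bound.

The proof starts from the observation that the theorem only concerns densities $\rho\geq\delta$. There, $h_\delta$ is the square root, which is analytic. Since $H^s$ is an algebra, the noise coefficient can be handled by a power series, and no derivative of $h_\delta(\rho)$ needs to be estimated.

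The ingredients are collected in Section~\ref{s:tech}. Firstly, $A$ generates a group on $\W$ (Lemma~\ref{lem:group}). Secondly, the trace of $W_\ep$ is at most $C\ep^{-(2s+d)}$ (Lemma~\ref{lem:trace}), so that stochastic convolutions are small for large $N$ (Lemma~\ref{lem:conv}). Thirdly, the square root is Lipschitz on an $H^s$-ball around $\rho_0$ (Lemma~\ref{lem:sqrt}). In Section~\ref{s:proof}, we project the density onto this ball, solve the resulting equation by contraction, and check that the projection is inactive with high probability.

\begin{rem}\label{rem:time}
The time $T$ depends on $X_0$ and on the fixed parameters, but not on $N$ or $\nu$. In~\cite{CSZ21}, the time is written as a function of the initial density. It is obtained there from the noise-free solution, and so it also depends on $\f{j}_0$. This cannot be avoided (Remark~\ref{rem:j0}). Appendix~\ref{app:time}, which is not needed for Theorem~\ref{thm:main}, shows that our argument allows any $T$ up to which the noise-free density stays above $\delta$, and gives convergence to the noise-free solution.
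\end{rem}

\subsection{Comparison with earlier work}

The only earlier proof known to us is that of~\cite{CSZ21}, which is recalled in~\cite{CS23}. Its longest part shows that $\rho\mapsto h_\delta(\rho)$ is locally Lipschitz on $H^s$ \cite[Lemma 3.4 and Appendices A, B]{CSZ21}. That step combines the Fa\`a di Bruno formula, factorisations of differences of products, and multi-factor H\"older and Sobolev inequalities for Gagliardo seminorms, with $d=1$ and $d>1$ treated separately. Lemma~\ref{lem:sqrt} takes the place of all of this. The trace bound is obtained in~\cite{CSZ21} from estimates for ratios of Bessel functions and for polylogarithms. Here we need to know nothing about the individual eigenvalues except their sign. We also do without the Hille--Yosida theorem, the local existence theorem of~\cite{Tappe}, and the comparison with the noise-free dynamics.

The small-noise strategy and the choice of $\W$ are due to~\cite{CSZ19,CSZ20,CSZ21}. Truncating the coefficients outside a ball is standard, and appears for RIDK in~\cite[Section 2]{CS23}. Lemma~\ref{lem:sqrt} is a statement of Wiener--L\'evy type, and is a special case of known composition theorems (see, e.g.,~\cite{BL}), which we do not use. Its proof adapts the device by which Newman~\cite{Newman} proved Wiener's $1/f$ theorem; see also~\cite{Mashreghi} for a power-series proof of L\'evy's theorem. Factoring a group out of a stochastic convolution, as in Lemma~\ref{lem:conv}, is the simplest case of the moving-frame method~\cite{FTT}. Our contribution is to show that these elementary devices, together with the direct trace computation, give the whole theorem.

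Unlike~\cite[Lemma 3.4]{CSZ21}, our estimates say nothing about $h_\delta(\rho)$ for densities that enter the region where the square root has been modified. That region plays no role in the theorem. The regime $\theta\leq2d$ is not addressed here.

\subsection{Basic notation}

For $\f{k}\in\mathbb{Z}^d$, we write $\jb{\f{k}}\coloneqq(1+|\f{k}|^2)^{1/2}$ and $\hat u_{\f{k}}\coloneqq(2\pi)^{-d}\int_{\T^d}e^{-\mathrm{i}\f{k}\cdot\f{x}}u(\f{x})\,\m\f{x}$. The spaces $H^s$ and $\W$ are real, and both norms are denoted by
\[
\|u\|^2\coloneqq\sum_{\f{k}\in\mathbb{Z}^d}\jb{\f{k}}^{2s}\,|\hat u_{\f{k}}|^2.
\]
Scalar functions act on $\W$ by multiplying each component. Since $s>d/2$, there is $K=K(s,d)$ such that
\begin{equation}\label{eq:alg}
\|u\|_{C^0}\leq K\|u\|,\qquad\|uv\|\leq K\|u\|\,\|v\|,\qquad u,v\in H^s.
\end{equation}
The short classical proof is included in Appendix~\ref{app:prod}. We fix an integer $m\geq s$, so that $\|u\|\leq C\|u\|_{C^m}$ by Parseval's identity. Constants $C$ may change between occurrences and never depend on $N$ or $\ep$. The size of the noise is measured by
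\begin{equation}\label{eq:kappa}
\kappa\coloneqq\big(N\ep^{2s+d}\big)^{-1/2}=\ep^{(\theta-2d)/2-\eta}\leq1,
\end{equation}
which tends to zero as $N\to\infty$.

The filtration satisfies the usual conditions. For a continuous adapted $\W$-valued process $Y$ and a stopping time $\zeta\leq T$, we set
\[
\tn{Y}_\zeta\coloneqq\Big(\mathbb{E}\sup_{t\leq\zeta}\|Y(t)\|^2\Big)^{1/2}.
\]

\section{Mild formulation of RIDK}\label{s:mild}

Write $w\coloneqq w_{\sqrt2\ep}$. By~\eqref{eq:kernel}, $w$ is a positive multiple of $\exp\{(2\ep^2)^{-1}\sum_\ell\cos x_\ell\}$. All powers of $\sum_\ell\cos x_\ell$ have non-negative Fourier coefficients, so expanding the exponential gives
\begin{equation}\label{eq:pos}
\hat w_{\f{k}}\geq0,\qquad\f{k}\in\mathbb{Z}^d.
\end{equation}
Let $\{e_{\f{k}}\}_{\f{k}\in\mathbb{Z}^d}$ be the real orthonormal basis of $L^2(\T^d)$ formed by products of sines and cosines, where $e_{\f{k}}$ has frequencies $(\pm k_1,\dots,\pm k_d)$. Then $\|e_{\f{k}}\|^2=(2\pi)^{-d}\jb{\f{k}}^{2s}$. As $w$ is even in each variable, $P_{\sqrt2\ep}\,e_{\f{k}}=\lambda_{\f{k}}e_{\f{k}}$ with $\lambda_{\f{k}}\coloneqq(2\pi)^d\hat w_{\f{k}}$. The noise in~\eqref{eq:abs} is therefore
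\[
W_\ep(t)=\sum_{\f{k}\in\mathbb{Z}^d}\sum_{\ell=1}^d\sqrt{\lambda_{\f{k}}}\;E_{\f{k},\ell}\;\beta_{\f{k},\ell}(t),
\]
where the $\beta_{\f{k},\ell}$ are independent Brownian motions, and $E_{\f{k},\ell}\in\W$ has $\ell$th momentum component $e_{\f{k}}$ and all other components zero. Lemma~\ref{lem:trace} shows that the series converges in $\W$. (Multiplying $W_\ep$ by a fixed normalising constant would only change the constants below.)

We use the following basic facts about the It\^o integral~\cite[Chapters 3 and 4]{DPZ}. For an operator $\Psi$ on $\W$, put $\|\Psi\|_{L^0_2}^2\coloneqq\sum_{\f{k},\ell}\lambda_{\f{k}}\|\Psi E_{\f{k},\ell}\|^2$. If $\Psi$ is a predictable process with $\int_0^T\|\Psi\|^2_{L^0_2}\,\m u<\infty$ almost surely, then $\int_0^\cdot\Psi\,\m W_\ep$ is a continuous local martingale. Stopping it at $\zeta$ amounts to replacing $\Psi$ by $\Psi\mathbf{1}_{[0,\zeta]}$, and Doob's inequality and the It\^o isometry give
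\begin{equation}\label{eq:doob}
\mathbb{E}\sup_{t\leq\zeta}\Big\|\int_0^t\Psi\,\m W_\ep\Big\|^2\leq4\,\mathbb{E}\int_0^\zeta\|\Psi\|_{L^0_2}^2\,\m u.
\end{equation}

Let $S$ be the group generated by $A$ (Lemma~\ref{lem:group}). For a predictable $H^s$-valued process $g$ with $\int_0^T\|g\|^2\,\m u<\infty$ almost surely, we write
\[
\I[g](t)\coloneqq\sigma N^{-1/2}\int_0^tS(t-u)\,g(u)\,\m W_\ep(u)
\]
for the continuous version of the stochastic convolution (Lemma~\ref{lem:conv}). A \emph{local mild solution} of~\eqref{eq:abs} consists of a continuous adapted $\W$-valued process $Y=(\rho_Y,\f{j}_Y)$ and a stopping time $\zeta\leq T$ such that, almost surely, $\int_0^\zeta\|h_\delta(\rho_Y)\|^2\,\m u<\infty$ and
\begin{equation}\label{eq:mild}
Y(t)=S(t)X_0+\int_0^tS(t-u)\,\alpha_U(\rho_Y(u))\,\m u+\I\big[h_\delta(\rho_Y)\mathbf{1}_{[0,\zeta]}\big](t),\qquad t\leq\zeta.
\end{equation}

\begin{rem}\label{rem:unique}
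Uniqueness in this class also covers processes that are merely predictable, or that solve the equation only on some event $F$. Suppose that $Y$ is predictable, that $\int_0^\zeta(\|Y\|^2+\|h_\delta(\rho_Y)\|^2)\,\m u<\infty$ almost surely, and that, for each $t$, the identity~\eqref{eq:mild} holds almost surely on $F\cap\{t\leq\zeta\}$. Let $\tilde Y$ be the right-hand side of~\eqref{eq:mild}, stopped at $\zeta$, and let
\[
\tilde\zeta\coloneqq\zeta\wedge\inf\Big\{t:\int_0^{t\wedge\zeta}\|Y-\tilde Y\|\,\m u>0\Big\}.
\]
Then $Y=\tilde Y$ at almost every time before $\tilde\zeta$, so $(\tilde Y,\tilde\zeta)$ is a local mild solution. By Fubini's theorem, $\tilde\zeta=\zeta$ almost surely on $F$. Statement~\ref{it:unique} of Theorem~\ref{thm:main} thus gives $Y(t)=\tilde Y(t)=X(t)$ almost surely on $F\cap\{t\leq\tau\wedge\zeta\}$. For $F=F_\nu$ and $\zeta=T$, this is uniqueness on $F_\nu$.
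\end{rem}

\section{Technical results for the proof of Theorem~\ref{thm:main}}\label{s:tech}

\subsection{The group generated by \texorpdfstring{$A$ in $\W$}{A}}

\begin{lemma}\label{lem:group}
The operator $A$, with domain $\{X\in\W:AX\in\W\}$, generates a $C_0$-group $S$ on $\W$. For $|t|\leq T$, the operator norm of $S(t)$ is at most $M_T\coloneqq\max\{c,c^{-1}\}\,e^{\gamma T}$.
\end{lemma}

\begin{proof}
On the $\f{k}$th Fourier mode, $\dot X=AX$ is the linear system
\[
\dot a=-\mathrm{i}\,\f{k}\cdot\f{b},\qquad\dot{\f{b}}=-\gamma\,\f{b}-\mathrm{i}\,c^2a\,\f{k},\qquad(a,\f{b})\in\mathbb{C}\times\mathbb{C}^d.
\]
The energy $E\coloneqq c^2|a|^2+|\f{b}|^2$ satisfies $\dot E=-2\gamma|\f{b}|^2$, so $|\dot E|\leq2\gamma E$. Hence the flow of this system has norm at most $M_T$ for $|t|\leq T$, uniformly in $\f{k}$. Applying the flow mode by mode defines a group $S$ with the stated bound, and $S$ is strongly continuous by dominated convergence. If $X,AX\in\W$, then $S(t)X-X=\int_0^tS(u)AX\,\m u$, as this holds for each mode. Conversely, any limit in $\W$ of $(S(t)X-X)/t$ as $t\to0$ has the Fourier coefficients of $AX$. So the generator is $A$.
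\end{proof}

\subsection{Bound on the trace of \texorpdfstring{$W_\ep$ in the $\W$-norm}{the noise}}

\begin{lemma}\label{lem:trace}
For all $\ep\in(0,1]$, we have $\sum_{\f{k}}\lambda_{\f{k}}\|e_{\f{k}}\|^2=\sum_{\f{k}}\hat w_{\f{k}}\jb{\f{k}}^{2s}\leq C(s,d)\,\ep^{-(2s+d)}$.
\end{lemma}

\begin{proof}
We have $w(\ep\f{y})=w(\f{0})\,\phi(\f{y})$, where
\[
\phi(\f{y})\coloneqq\exp\Big\{-\sum_{\ell=1}^d\psi(y_\ell)^2\Big\},\qquad\psi(y)\coloneqq\ep^{-1}\sin(\ep y/2).
\]
Using~\eqref{eq:pos}, the bound $\ep^{2s}\jb{\f{k}}^{2s}\leq(1+\ep^2|\f{k}|^2)^m$, and Fourier inversion at the origin, we get
\[
\ep^{2s}\sum_{\f{k}}\hat w_{\f{k}}\jb{\f{k}}^{2s}\leq\big[(1-\ep^2\Delta)^mw\big](\f{0})=w(\f{0})\,\big[(1-\Delta)^m\phi\big](\f{0}).
\]
At $0$, the function $\psi$ and all its derivatives are bounded by $1$. By the chain rule, the last factor is therefore at most $C(m,d)$. Moreover, $|\psi(y)|\leq|y|/2$ gives
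\[
1\geq\int_{[-\ep,\ep]^d}w\,\m\f{x}\geq(2\ep)^d\,e^{-d/4}\,w(\f{0}),
\]
so that $w(\f{0})\leq\ep^{-d}$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $g$ be a predictable $H^s$-valued process with $\int_0^T\|g\|^2\,\m u<\infty$ almost surely, and let $\zeta\leq T$ be a stopping time. Then $\I[g]$ has a continuous version, it agrees with $\I[g\mathbf{1}_{[0,\zeta]}]$ on $[0,\zeta]$, and
\[
\tn{\I[g]}_\zeta\leq C_T\,\kappa\,\Big(\mathbb{E}\int_0^\zeta\|g(u)\|^2\,\m u\Big)^{1/2},\qquad C_T\coloneqq C(s,d)\,\sigma M_T^2.
\]
\end{lemma}

\begin{proof}
Since $S$ is a group,
\[
\I[g](t)=\sigma N^{-1/2}\,S(t)\int_0^tS(-u)\,g(u)\,\m W_\ep(u).
\]
By~\eqref{eq:alg} and Lemmas~\ref{lem:group} and~\ref{lem:trace},
\[
\|S(-u)\,g(u)\|_{L^0_2}^2\leq d\,M_T^2K^2\,\|g(u)\|^2\sum_{\f{k}}\lambda_{\f{k}}\|e_{\f{k}}\|^2\leq C(s,d)\,M_T^2\,\ep^{-(2s+d)}\,\|g(u)\|^2.
\]
The three claims now follow from the continuity of the It\^o integral, its stopping property, and~\eqref{eq:doob}, respectively.
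\end{proof}

\subsection{Regularity of the square root}

\begin{lemma}\label{lem:sqrt}
Let $\rho_*\in H^s$ with $\min\rho_*>\delta$, and let $\B\subset H^s$ be the closed ball with centre $\rho_*$ and radius $r$, where
\begin{equation}\label{eq:radius}
0<Kr\leq\min\{\delta/4,\ \min\rho_*-\delta\}.
\end{equation}
Then every $\rho\in\B$ satisfies $\rho\geq\delta$, and $\rho\mapsto\sqrt\rho$ is a bounded Lipschitz map from $\B$ to $H^s$.
\end{lemma}

\begin{proof}
The lower bound follows from~\eqref{eq:alg}. Fix a trigonometric polynomial $p\in\B$, for instance a long enough Fourier partial sum of $\rho_*$. In particular, $p$ is smooth and $p\geq\delta$. For $\rho\in\B$, the difference $v\coloneqq\rho-p$ satisfies $\|v\|_{C^0}\leq K\|v\|\leq2Kr\leq\delta/2$. The binomial series gives, pointwise on $\T^d$,
\begin{equation}\label{eq:series}
\sqrt\rho=\sum_{n=0}^\infty a_n\,v^n,\qquad a_n\coloneqq\binom{1/2}{n}\,p^{1/2-n}.
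\end{equation}
A derivative of $p^{1/2-n}$ of order at most $m$ has the form
\[
\sum_{i=0}^m\Big\{\prod_{l=0}^{i-1}\big(\tfrac12-n-l\big)\Big\}\,p^{1/2-n-i}\,Q_i,
\]
where each $Q_i$ is a polynomial in the derivatives of $p$ that does not depend on $n$. Since $p\geq\delta$ and $|\binom{1/2}{n}|\leq1$, it follows that
\[
\|a_n\|\leq C\|a_n\|_{C^m}\leq C\,(n+1)^m\,\delta^{-n},
\]
with $C$ depending on $p$ and $\delta$ but not on $n$. Thus the derivatives of $p$ affect the constant, but not the exponential rate.

By~\eqref{eq:alg}, multiplication by $v$ has operator norm at most $\delta/2$ on $H^s$. Hence $\|a_nv^n\|\leq C(n+1)^m2^{-n}$, so~\eqref{eq:series} converges in $H^s$ and its sum is bounded on $\B$. Finally, let $\tilde\rho=p+\tilde v\in\B$. From $v^n-\tilde v^n=(\rho-\tilde\rho)\sum_{i=0}^{n-1}v^i\,\tilde v^{\,n-1-i}$, we obtain
\[
\|a_n(v^n-\tilde v^n)\|\leq K\|\rho-\tilde\rho\|\;n\,(\delta/2)^{n-1}\,\|a_n\|\leq C\,(n+1)^{m+1}\,2^{-n}\,\|\rho-\tilde\rho\|.
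\]
Summing over $n$ gives the Lipschitz bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\emph{Step 1: Truncation and choice of $T$.} Take $r$ and $\B$ as in Lemma~\ref{lem:sqrt}, with $\rho_*=\rho_0$. Let $\Pi$ be the nearest-point projection of the Hilbert space $H^s$ onto $\B$, which is $1$-Lipschitz. For $Y=(\rho_Y,\f{j}_Y)\in\W$, define
\[
f(Y)\coloneqq\alpha_U(\Pi\rho_Y),\qquad g(Y)\coloneqq\sqrt{\Pi\rho_Y}.
\]
Comparing Fourier coefficients gives $\|\partial_{x_\ell}U\ast v\|\leq\|\partial_{x_\ell}U\|_{L^1}\|v\|$. By~\eqref{eq:alg}, the bilinear map $(u,v)\mapsto u\,(\nabla U\ast v)$ is then bounded, so $\alpha_U$ is bounded and Lipschitz on $\B$. Together with Lemma~\ref{lem:sqrt}, this yields $L>0$ such that $f\colon\W\to\W$ and $g\colon\W\to H^s$ are bounded by $L$ and are $L$-Lipschitz. Since elements of $\B$ are bounded below by $\delta$,
\begin{equation}\label{eq:agree}
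f(Y)=\alpha_U(\rho_Y)\quad\text{and}\quad g(Y)=\sqrt{\rho_Y}=h_\delta(\rho_Y)\qquad\text{whenever }\rho_Y\in\B.
\end{equation}
Let $M_1$ and $C_1$ be the constants of Lemmas~\ref{lem:group} and~\ref{lem:conv} for the time horizon $1$. Choose $T\in(0,1]$, independently of $N$ and $\nu$, so small that
\begin{equation}\label{eq:T}
M_1LT\leq\tfrac14\min\{1,r\},\qquad\sup_{t\leq T}\|S(t)X_0-X_0\|\leq r/4.
\end{equation}
As $\kappa\to0$ by~\eqref{eq:kappa}, all sufficiently large $N$ satisfy
\begin{equation}\label{eq:N}
C_1L\,\kappa\leq\tfrac14\min\{1,r\sqrt\nu\}.
\end{equation}

\emph{Step 2: Existence.} Let $\mathcal{E}$ be the Banach space of continuous adapted $\W$-valued processes $Y$ on $[0,T]$ with $\tn{Y}_T<\infty$. For any continuous adapted $Y$, set
\[
\Phi(Y)(t)\coloneqq S(t)X_0+\int_0^tS(t-u)\,f(Y(u))\,\m u+\I[g(Y)](t).
\]
Then $\Phi(Y)\in\mathcal{E}$, because $f$ and $g$ are bounded. For every stopping time $\zeta\leq T$, Lemma~\ref{lem:conv}, \eqref{eq:T} and~\eqref{eq:N} give
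\begin{equation}\label{eq:contr}
\tn{\Phi(Y)-\Phi(Y')}_\zeta\leq(M_1LT+C_1L\,\kappa)\,\tn{Y-Y'}_\zeta\leq\tfrac12\,\tn{Y-Y'}_\zeta.
\end{equation}
Taking $\zeta=T$, we find that $\Phi$ has a fixed point $X=(\rho,\f{j})\in\mathcal{E}$. The stopping time
\[
\tau\coloneqq T\wedge\inf\{t:\|\rho(t)-\rho_0\|\geq r\}
\]
is positive by continuity, and $\rho(t)\in\B$ for $t\leq\tau$. In view of~\eqref{eq:agree}, this proves~\ref{it:exist}.

\emph{Step 3: The event $F_\nu$.} Define
\[
F_\nu\coloneqq\Big\{\sup_{t\leq T}\|\I[g(X)](t)\|\leq r/4\Big\}.
\]
Chebyshev's inequality, Lemma~\ref{lem:conv} and~\eqref{eq:N} give $1-\mathbb{P}(F_\nu)\leq(4C_1L\,\kappa/r)^2\leq\nu$. On $F_\nu$, the identity $X=\Phi(X)$ and~\eqref{eq:T} imply $\|X(t)-X_0\|\leq3r/4$ for all $t\leq T$. Hence $\tau=T$ on $F_\nu$, which is~\ref{it:prob}.

\emph{Step 4: Uniqueness.} Let $(Y,\zeta)$ be a local mild solution of either equation, and put
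\[
\zeta'\coloneqq\zeta\wedge\inf\{t:\|\rho_Y(t)-\rho_0\|\geq r\}.
\]
By~\eqref{eq:agree}, we have $Y=\Phi(Y)$ on $[0,\zeta']$. So $\tn{Y-X}_{\zeta'}$ is finite, and by~\eqref{eq:contr} it is at most half of itself. Therefore $Y=X$ on $[0,\zeta']$ almost surely. If $\zeta'<\zeta$, then $\|\rho(\zeta')-\rho_0\|=\|\rho_Y(\zeta')-\rho_0\|=r$, and so $\tau\leq\zeta'$. In either case $\tau\wedge\zeta\leq\zeta'$, which proves~\ref{it:unique}. \qed

\appendix

\section{Products in \texorpdfstring{$H^s$}{Hs}}\label{app:prod}

\begin{lemma}
Let $s>d/2$ and $\Lambda\coloneqq(\sum_{\f{k}}\jb{\f{k}}^{-2s})^{1/2}<\infty$. Then~\eqref{eq:alg} holds with $K=2^{s+1}\Lambda$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|u\|_{C^0}\leq\|\hat u\|_{\ell^1}\leq\Lambda\|u\|$. Next, $\widehat{uv}=\hat u\ast\hat v$ and $\jb{\f{k}}^s\leq2^s(\jb{\f{k}-\f{l}}^s+\jb{\f{l}}^s)$. Young's inequality $\|a\ast b\|_{\ell^2}\leq\|a\|_{\ell^2}\|b\|_{\ell^1}$ then yields
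\[
\|uv\|\leq2^s\big(\|u\|\,\|\hat v\|_{\ell^1}+\|\hat u\|_{\ell^1}\|v\|\big)\leq2^{s+1}\Lambda\,\|u\|\,\|v\|.\qedhere
\]
\end{proof}

\section{The time horizon}\label{app:time}

We justify Remark~\ref{rem:time} by letting the ball $\B$ move with the noise-free solution.

\begin{proposition}\label{prop:time}
In the setting of Theorem~\ref{thm:main}, let $T>0$ be arbitrary. Suppose that $\bar X=(\bar\rho,\bar{\f{\jmath}})\in C([0,T];\W)$ satisfies
\[
\bar X(t)=S(t)X_0+\int_0^tS(t-u)\,\alpha_U(\bar\rho(u))\,\m u,\qquad\mu\coloneqq\min_{\T^d\times[0,T]}\bar\rho>\delta.
\]
Then Theorem~\ref{thm:main} holds with this $T$, and with a process $X$ such that $\tn{X-\bar X}_T\leq C\kappa$.
\end{proposition}

\begin{proof}
Define $r$ by $2Kr=\min\{\delta/4,\mu-\delta\}$, and let $\B_t$ be the closed ball of radius $r$ about $\bar\rho(t)$. As $\bar\rho([0,T])$ is compact in $H^s$, there are finitely many times $t_i$ such that each $\B_t$ lies in the open ball of radius $2r$ about some $\bar\rho(t_i)$. By Lemma~\ref{lem:sqrt}, the square root is bounded and Lipschitz on $\B_t$, uniformly in $t$.

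Define $\Phi$ as in Section~\ref{s:proof}, now projecting onto $\B_u$ at time $u$. This projection depends continuously on $u$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:conv} and $\kappa\leq1$ give a constant $D>0$, independent of $N$, such that
\[
\tn{\Phi(Y)-\Phi(Y')}_{\zeta\wedge t}^2\leq D\int_0^t\tn{Y-Y'}_{\zeta\wedge u}^2\,\m u,\qquad t\leq T.
\]
Hence $\Phi$ contracts by the factor $\frac12$, as in~\eqref{eq:contr}, once $\tn{Y}_\zeta$ is replaced by the equivalent quantity $\sup_{t\leq T}e^{-2Dt}\tn{Y}_{\zeta\wedge t}$. Steps 2 and 4 then apply, with $\bar\rho(t)$ in place of $\rho_0$ in the definitions of $\tau$ and $\zeta'$.

In the weighted norm, the distance from $\bar X$ to the fixed point $X$ is at most twice the norm of $\Phi(\bar X)-\bar X=\I[\sqrt{\bar\rho}\,]$. So $\tn{X-\bar X}_T\leq C\kappa$ by Lemma~\ref{lem:conv}. The event $F_\nu\coloneqq\{\sup_{t\leq T}\|X(t)-\bar X(t)\|<r\}$ has probability at least $1-C\kappa^2$, and $\tau=T$ on it.
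\end{proof}

\begin{rem}\label{rem:j0}
No choice of $T$ works for all $\f{j}_0$. Take $U=0$ and $\delta=1/2$, and let $h_\delta(z)=\sqrt z$ for $z\geq\delta/2$, as in~\cite{CSZ21}. For $\rho_0=1$ and $\f{j}_0=(R\sin x_1,0,\dots,0)$, the noise-free solution is
\[
\bar\rho=1-R\,a(t)\cos x_1,\qquad\bar{\f{\jmath}}=(R\,\dot a(t)\sin x_1,0,\dots,0),
\]
where $\ddot a+\gamma\dot a+c^2a=0$, $a(0)=0$ and $\dot a(0)=1$. For large $R$, the minimum of $\bar\rho$ first reaches $1/3$ at a time $T_R$, and $T_R\to0$ as $R\to\infty$. Apply Proposition~\ref{prop:time} on $[0,T_R]$, with the same function $h_\delta$ and the threshold $1/4$ in place of $\delta$. It shows that, with probability tending to one as $N\to\infty$, the unique solution has $\min\rho(T_R)<1/2$. Thus any admissible $T$ is smaller than $T_R$.
\end{rem}

\end{document}
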